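\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
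\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\codim}{codim}

\title{Higher rank uniformizations of moduli spaces\\ of curves with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The base of the Wiman-Edge pencil is a modular curve, and the Wiman curve is a Shimura curve. We determine how far such uniformizations persist in higher rank. Consider a finite \'etale cover of $\Mc_{g,n}$ of dimension at least $3$, for instance a moduli space of curves with a finite group action. We classify the ways in which it can be, up to finite covers, the complement of a totally geodesic divisor in a locally symmetric variety of rank at least $2$.

There is one infinite series, made from powers of triangle curves, and there are exactly three further cases. These three are Siegel threefolds: two uniformize $\Mc_{0,6}$ and one uniformizes $\Mc_{1,3}$. Each comes from $K3$ surfaces branched along six lines in special position. In particular, no irreducible locally symmetric variety of higher rank occurs in dimension $4$ or more.
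\end{abstract}

\tableofcontents

\section{Introduction}

Wiman's curve of genus $6$ with $\Sf_5$-symmetry lies in Edge's pencil of icosahedral curves. Farb and Looijenga \cite{FL} uniformized both. The smooth members of the pencil are parametrized by the quotient of the upper half plane $\Hf$ by a subgroup of index $18$ in $\PSL_2(\Z)$. The Wiman curve is a Shimura curve for the triangle group $(2,4,6)$, which is an orthogonal group of signature $(2,1)$. One is led to ask which other moduli spaces of curves with symmetry can be uniformized. Do orthogonal groups of signature $(2,d)$ ever occur, or any other groups of higher rank? We answer this in all dimensions $d\ge 3$.

Let a finite group act on a closed surface, with quotient of genus $g$ and $n$ branch points. The moduli space of such actions is the quotient of the Teichm\"uller space $\Tc_{g,n}$, of dimension $d=3g-3+n$, by a finite index subgroup of the mapping class group. Up to finite covers, the question therefore concerns $\Tc_{g,n}$ alone. By Royden's theorem \cite{Ro,EK}, $\Tc_{g,n}$ has a discrete automorphism group when $d\ge2$, so it is not a symmetric domain. Accordingly, in the classical examples a totally geodesic divisor has to be removed.

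\begin{definition}
Let $\Db$ be a bounded symmetric domain and $\Gamma\subset\Aut(\Db)$ a lattice. An \emph{arrangement} is a locally finite collection of totally geodesic complex hypersurfaces of $\Db$, called \emph{mirrors}, which form finitely many $\Gamma$-orbits and have finite volume modulo their stabilizers. Write $\Db^\circ$ for its complement. A \emph{uniformization} of $\Tc_{g,n}$ by $\Db$ is a holomorphic covering $\Tc_{g,n}\to\Db^\circ$ such that the lifts of the elements of $\Gamma$ form a finite index subgroup of $\Aut(\Tc_{g,n})$. Two uniformizations are \emph{equivalent} if they differ by isomorphisms of the Teichm\"uller spaces and of the domains.
\end{definition}

We do not require $\Gamma$ to be arithmetic, or to contain reflections in the mirrors. Since $\Tc_{2,0}\cong\Tc_{0,6}$, we always replace $(2,0)$ by $(0,6)$.

Every hyperbolic triangle group $\Lambda$, cocompact or not, gives examples. Let $\lambda:\Hf\to\Pb^1$ be its quotient map, with the vertices lying over $0,1,\infty$. The points $x\in\Hf^d$ for which $0,1,\infty,\lambda(x_1),\dots,\lambda(x_d)$ are distinct form an arrangement complement that covers $\Mc_{0,d+3}$. We call these the \emph{triangle uniformizations}. For $\Lambda$ of type $(2,4,6)$ one can take $\Gamma\bs\Db$ to be the $d$th power of the Wiman curve. Our main result is that there is very little else.

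\begin{theorem}[{\bf Classification in higher rank}]\label{thm:main}
Let $d\ge 3$. Up to equivalence, the uniformizations of Teichm\"uller spaces of dimension $d$ by bounded symmetric domains of rank at least $2$ are:
\begin{enumerate}
\item[(i)] the triangle uniformizations of $\Tc_{0,d+3}$ by $\Hf^d$;
\item[(ii)] for $d=3$, exactly three uniformizations by the Siegel upper half space of degree $2$, namely two of $\Tc_{0,6}$ and one of $\Tc_{1,3}$.
\end{enumerate}
\end{theorem}

The three exceptions have a common source.

\begin{theorem}[{\bf The three Siegel uniformizations}]\label{thm:three}
The uniformizations in (ii) are the period maps of the double planes branched along:
\begin{description}
\item[(a)] six lines tangent to a conic, for $\Tc_{0,6}$;
\item[(b)] six lines of which three are concurrent, for $\Tc_{0,6}$;
\item[(c)] three pairs of parallel lines, for $\Tc_{1,3}$.
\end{description}
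\end{theorem}

\begin{corollary}[{\bf Curves with symmetry}]\label{cor}
A moduli space of curves with a finite group action, of dimension at least $3$, has a finite \'etale cover in common with an arrangement complement in an irreducible locally symmetric variety of rank at least $2$ if and only if the quotient has type $(g,n)=(0,6)$, $(2,0)$ or $(1,3)$.
\end{corollary}

The period maps in Theorem~\ref{thm:three} are known. All are restrictions of the period map of Matsumoto, Sasaki and Yoshida \cite{MSY}. Case (a) is the Torelli map in genus $2$. The periods in (c) are Lauricella functions $F_C$, which Koike \cite{Koi} related to Siegel modular forms; we have not seen them used to uniformize $\Mc_{1,3}$. Our main contribution is that the list is complete. In rank one, uniformizations by balls were constructed by Deligne--Mostow \cite{DM}, Thurston \cite{Th}, Couwenberg--Heckman--Looijenga \cite{CHL} and Deroin--Eynard \cite{DE}. We do not treat balls here. We also leave open the case $d=2$, where the list is different (Remark~\ref{rem:two}).

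In \S\ref{sec:compare} we compare the Deligne--Mumford compactification with a blowup of a toroidal compactification of the kind studied by Looijenga \cite{Lo}. The use of the log canonical class for this follows Hacking--Keel--Tevelev \cite{HKT}. The comparison lets us compute the canonical and normal bundles of a mirror in two ways, in the spirit of the proportionality formulas of \cite{BHH}. The outcome is a system of linear equations for the local orders of Dehn twists. We solve it for polydiscs in \S\ref{sec:poly}. We construct the three exceptions in \S\ref{sec:lines} and finish the classification in \S\ref{sec:IV}.

\section{Two compactifications of an arrangement complement}\label{sec:compare}

Fix a uniformization of $\Tc=\Tc_{g,n}$ as in Theorem~\ref{thm:main}. Let $S$ be the underlying punctured surface. Its mapping class group $\Mod(S)$, which may permute the punctures, equals $\Aut(\Tc)$ \cite{Ro,EK}. We shrink $\Gamma$ so that it is neat and is a product of irreducible lattices. Put $X=\Gamma\bs\Db$ and $X^\circ=\Gamma\bs\Db^\circ$. Then $X^\circ=\Pi\bs\Tc$ with $\Pi\subset\Mod(S)$ of finite index.

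A \emph{circle} is an isotopy class of essential nonperipheral simple closed curves on $S$. A \emph{pair circle} bounds a disc with two punctures. The \emph{holes} of a subsurface $B$ are its punctures and boundary components, and $\Mc_B$ is its moduli space with all holes marked.

A \emph{flat} $Z$ is a nonempty intersection of mirrors; we use the same letter for its quotient by its stabilizer. Write $Z^\circ$ for the complement in $Z$ of the mirrors that do not contain it. The mirrors that do contain $Z$ define a linear arrangement in a normal space, whose projectivized complement we denote by $P_Z^\circ$. We call $Z$ \emph{irreducible} if this linear arrangement is not a product.

\subsection{Reduction to two kinds of domain}

\begin{lemma}\label{lem:product}
Let $B$ be a possibly disconnected surface. Suppose that $\Mc_B$ has a finite \'etale cover in common with a product $V_1\times V_2$ of smooth quasi-projective varieties. Then the components of $B$ can be divided between $V_1$ and $V_2$ so that the universal cover of $V_i$ is the product of the Teichm\"uller spaces of the components that it receives.
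\end{lemma}

\begin{proof}
After passing to finite covers, $\pi_1(V_1)\times\pi_1(V_2)$ acts on the Teichm\"uller space $\Tc_j$ of each component through a torsion-free mapping class subgroup of finite index. A nontrivial normal subgroup of such a group contains independent pseudo-Anosov elements, and so has trivial centralizer \cite{Iv1}. Hence one factor, say $\pi_1(V_2)$, acts trivially. As $\Tc_j$ is a bounded domain, the projection to $\Tc_j$ is then constant along $V_2$.
\end{proof}

In particular $X^\circ$ is not a product. The same proof, with a lattice in a simple Lie group in place of the mapping class group, shows that $Z^\circ$ is not virtually a product when the flat $Z$ is of type IV and dimension at least $3$.

\begin{lemma}\label{lem:reduce}
One of the following holds.
\begin{description}
\item[(P)] $X=C_1\times\dots\times C_d$ is a product of curves. Each mirror is either \emph{horizontal}, $x_i=c$, or a \emph{diagonal}, $x_i=hx_j$ with $h\in\Aut(\Hf)$. At least one diagonal occurs.
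\item[(IV)] $\Db$ is the domain of type IV of a real quadratic form of signature $(2,d)$, and the mirrors are real hyperplane sections.
\end{description}
\end{lemma}

\begin{proof}
There is a mirror, by Royden's theorem. The only irreducible domains with totally geodesic hypersurfaces are the balls and the domains of type IV, and these hypersurfaces are hyperplane sections (see \cite{Lo}). In a product, such a hypersurface comes from one factor or is a diagonal in two disc factors. Indeed, its tangent space is closed under the Jordan triple product. If its equation involves several factors, then it meets each of them in a proper ideal, so these factors are discs. Closure under $(x_i)\mapsto(|x_i|^2x_i)$ then allows only two of them.

An irreducible lattice projects densely to every proper subproduct. By local finiteness, no mirror involves some but not all of its factors. So an irreducible factor of $X$ of dimension at least $2$ is linked to no other factor, and it must be all of $X$ because $X^\circ$ is not a product. As $d\ge3$, the domain is then irreducible, and we are in case (IV). Otherwise we are in case (P).
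\end{proof}

In case (IV) the lattice is arithmetic by Margulis' theorem. Since it has a mirror, it comes from a quadratic form over a totally real field.

\subsection{Comparison with the Deligne--Mumford compactification}

Let $X^{bb}$ be the Baily--Borel compactification; in case (P) this is the product of the completed curves. Choose a smooth projective toroidal compactification $\overline X$ with normal crossing boundary. Near the boundary, a mirror either has an equation $q^v=c$, with $q^v$ a character of the relevant torus and $|c|=1$, or has a linear equation in the remaining coordinates (see \cite{Lo}). We take the fans so fine that each such $v$ has constant sign on each cone. Then the closure of the arrangement is locally a linear arrangement, in coordinates complementary to those that define the boundary.

Write $K_Z$ for the log canonical class of the normalized closure $\overline Z$ of a flat. It is semiample, and we recall its value. In case (IV), let $L$ be the automorphic line bundle. Then $K_Z\equiv(\dim Z)L$, and each mirror has normal bundle $-L$. In case (P), let $L_i$ be the log canonical class of $C_i$. Then $K_Z$ is the sum of the $L_i$ over a set of free coordinates on $Z$, and a diagonal $x_i=hx_j$ has normal bundle $-L_i$.

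Let $Y\to\overline X$ be the wonderful model \cite{DP}, obtained locally by blowing up the irreducible flats in order of increasing dimension. It is a normal crossing compactification of $X^\circ$. Its boundary $\partial Y$ consists of divisors over the cusps and of one \emph{interior} divisor $E_Z$ for each irreducible flat $Z$, mirrors included. An irreducible arrangement has only finitely many projective automorphisms, so the open stratum of $E_Z$ is finitely covered by a product of finite covers of $Z^\circ$ and $P_Z^\circ$.

Let $M$ be the normalization of $\Mbar_{g,n}/\Sf_n$ in $X^\circ$. Locally $(M,\partial M)$ is a finite quotient of a normal crossing pair, by a group acting freely off the boundary. So $M$ is $\mathbb Q$-factorial, the pair is log canonical, and its log canonical centers are its closed strata. By Borel's extension theorem \cite{Bo} (or Picard's, in case (P)) there is a morphism $M\to X^{bb}$. Moduli maps of pointed curves extend across normal crossing divisors \cite{Mo}, so the identity of $X^\circ$ extends to a morphism $f:Y\to M$.

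Each circle determines a boundary divisor of $M$. We call the circle \emph{cuspidal} if this divisor maps to the boundary of $X^{bb}$, and \emph{interior} otherwise.

\begin{proposition}[{\bf Comparison}]\label{prop:compare}
We have $K_Y+\partial Y=f^*(K_M+\partial M)$. The map $f$ contracts no interior divisor. It is an isomorphism outside the closed strata of $M$ defined by two or more cuspidal circles, and it contracts no divisor into the divisor of an interior circle.
\end{proposition}

\begin{proof}
We first show that $K_Y+\partial Y$ is nef. By adjunction, it suffices that on each open stratum of $Y$ the logarithmic pluricanonical forms have no common zero. This property passes to open subsets, to products, and along finite \'etale maps in both directions. It holds for tori, and for the strata of $\overline Z$ because $K_Z$ is semiample. Up to finite covers, an open stratum of $Y$ is a product of an open subset of such a stratum and of complements of essential projective arrangements. The latter are open in tori, so nefness follows.

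The difference $K_Y+\partial Y-f^*(K_M+\partial M)$ is effective and exceptional because $(M,\partial M)$ is log canonical. It is also $f$-nef, so it vanishes by the negativity lemma \cite[Lemma 3.39]{KM}.

For $Z$ irreducible, $P_Z^\circ$ is a closed subvariety of a torus with finite stabilizer. It is therefore of log general type \cite{Ii}, as is $Z^\circ$. So $K_Y+\partial Y$ is big on $E_Z$, and $E_Z$ is not contracted.

Finally, $K_Y+\partial Y$ is the sum of a class pulled back from $X^{bb}$ and of $I=\sum_Z\codim(Z)E_Z$. Thus $I$ is numerically trivial over $M$, and so $I=f^*f_*I$. Hence no contracted divisor maps into the support of $f_*I$. The image of a contracted divisor is a log canonical center, so it is a stratum defined by cuspidal circles only. As $M$ is $\mathbb Q$-factorial, the contracted divisors make up the whole exceptional locus.
\end{proof}

So each interior circle $\gamma$ determines an irreducible flat $Z_\gamma$ and a divisor $E_\gamma$, and all irreducible flats arise in this way. We say that \emph{$\gamma$ is a mirror} if $Z_\gamma$ is one. A cover branched along a normal crossing divisor is \'etale on open strata, so Lemma~\ref{lem:product} divides the components of $S\ssm\gamma$ between $Z_\gamma^\circ$ and $P^\circ_{Z_\gamma}$. We write $B_\gamma$ for the part that belongs to $Z_\gamma^\circ$, omitting pairs of pants.

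\subsection{Two degree formulas}

From now on we compute on a finite cover that maps to the stack $\Mbar_{g,n}$, and suppress it from the notation. Let $\delta_\gamma$ be the divisor of the smoothing parameter of the node $\gamma$. The \emph{exponent} $\kappa_\gamma>0$ of an interior circle is defined by
\[
E_\gamma=\kappa_\gamma\,\delta_\gamma .
\]
We put $\kappa_\gamma=0$ for cuspidal $\gamma$.

Let $\gamma$ be interior, and write $Z=Z_\gamma$ and $B=B_\gamma$. In case (IV) put $L_Z=L$. In case (P) we only consider flats cut out by diagonals, one of which involves $x_1$, and we put $L_Z=L_1$. Let $V$ be the slice of $E_\gamma$ over a general point of $P_Z^\circ$. It maps generically finitely to $\overline Z$ and to $\Mbar_B$. Let $K_B$ be the log canonical class of $\Mbar_B$, and let $\psi$ be the sum of the cotangent classes $\psi_x$ at the holes $x$ of $B$ that come from $\gamma$.

\begin{proposition}\label{prop:degree}
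On $V$ we have, with sums over the circles $\beta$ of $B$,
\begin{align}
K_Z&\equiv K_B-\textstyle\sum a_\beta\delta_\beta,\label{eq:K}\\
L_Z&\equiv \kappa_\gamma\psi-\textstyle\sum b_\beta\delta_\beta.\label{eq:N}
\end{align}
Here $a_\beta=b_\beta=0$ for cuspidal $\beta$. For interior $\beta$ we have $a_\beta=\kappa_\beta\codim_Z(Z\cap Z_\beta)$, while $b_\beta=\kappa_\beta$ if $Z_\beta\subset Z$ and $b_\beta=0$ otherwise. In particular $a_\beta\ge b_\beta\ge0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:compare} and adjunction, the log canonical class of $V$ is $K_B$. Computing it from the blowup of $\overline Z$ gives \eqref{eq:K}.

The normal bundle of $E_\gamma$ restricts to $-\kappa_\gamma\psi$ on $V$. On the other hand, a general normal direction to $Z$ projects isomorphically to the normal line of any mirror through $Z$, which has class $-L_Z$. Each blowup with center $Z_\beta\subset Z$ twists this line by $-E_\beta$, and the other blowups only pull it back. This gives \eqref{eq:N}.
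\end{proof}

We shall evaluate these identities on two kinds of curves, always dividing degrees by the degree of the cover. Our functions $h_\beta$ on circles are $\Pi$-invariant. So they have a well-defined \emph{mean} over any orbit of a subgroup of $\Mod(S)$, to which every circle of the orbit contributes with positive weight.

\begin{description}
\item[Forgetful fibers.] Suppose that $B$ is connected and is not a one-holed torus. For a hole $x$, let $C_x$ be the preimage of a general fiber of the map that forgets $x$. Then $K_B\cdot C_x=\psi_x\cdot C_x=-\chi(B)-1$, and $\psi_y\cdot C_x=1$ for $y\ne x$. The degree of $\sum h_\beta\delta_\beta$ is the sum, over $y\neq x$, of the mean of $h$ on the circles that enclose exactly $x$ and $y$.

\item[Boundary curves.] If $\dim\Mc_B=2$, let $F_\beta$ be the boundary curve of $\beta$, and let $\bar h$ be the mean of $h$ on the circles of $B\ssm\beta$. Suppose that $B$ is a five-holed sphere and $\beta$ encloses $x,y$. Then $K_B$ has degree $1$ on $F_\beta$, the classes $\psi_x,\psi_y$ have degree $0$, the other three $\psi$-classes have degree $1$, and $\sum h\delta$ has degree $3\bar h-h_\beta$. If $B$ is a two-holed torus and $\beta$ separates, then $K_B$ has degree $\frac1{12}$, both $\psi$-classes have degree $0$, and $\sum h\delta$ has degree $\frac12\bar h-\frac1{24}h_\beta$.
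\end{description}

\begin{lemma}\label{lem:bound}
Suppose that $\gamma$ separates $S$, and that $B$ is nonempty, connected and not a one-holed torus. Then $\kappa_\gamma\le1$. In case (IV) the inequality is strict if $\dim Z\ge2$.
\end{lemma}

\begin{proof}
Let $x$ be the hole given by $\gamma$. Subtracting \eqref{eq:N} from \eqref{eq:K} gives
\begin{equation}\label{eq:diff}
(K_Z-L_Z)\cdot C_x+\textstyle\sum(a_\beta-b_\beta)\,\delta_\beta\cdot C_x=(1-\kappa_\gamma)(-\chi(B)-1).
\end{equation}
All terms on the left are nonnegative. In case (IV) the first is $(\dim Z-1)L\cdot C_x$, and $L\cdot C_x>0$.
\end{proof}

\subsection{Flats of codimension two}

As for the base of the Wiman-Edge pencil, cusp widths carry the essential information here.

\begin{lemma}\label{lem:codim2}
Let $Z=Z_\sigma$ be an irreducible flat of codimension $2$, lying on $k\ge3$ mirrors.
\begin{enumerate}
\item[(i)] The circle $\sigma$ separates $S$ into $B_\sigma$ and a surface $A$, which is a disc with three punctures or a one-holed torus. The mirrors through $Z$ are given by the circles $\beta$ of $A$.
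\item[(ii)] $P_Z^\circ=\Lambda\bs\Hf$ with $\Lambda\subset\PSL_2(\Z)$ torsion-free of index $6(k-2)$. The cusp of $\beta$ has width $2/\kappa_\beta$ in the disc case and $1/\kappa_\beta$ in the torus case. In the torus case $\kappa_\sigma=2/(k-2)$.
\item[(iii)] In case (IV), some cusp has width at most $2$, and $A$ is a torus.
\end{enumerate}
If there is no such flat, then all irreducible flats are mirrors.
\end{lemma}

\begin{proof}
Both $Z^\circ$ and the curve $P_Z^\circ$ have positive dimension, so Lemma~\ref{lem:product} gives (i). The mapping class group of $A$ acts on its Teichm\"uller space $\Hf$ as $\PSL_2(\Z)$. The primitive parabolic elements are the half twists in the disc case and the Dehn twists in the torus case. This gives the widths, and the Euler characteristic gives the index. On $\Mbar_{1,1}$ the log canonical class is twice the cotangent class. The normal bundle of $E_\sigma$ has degree $-1$ on a fiber, so $1=\kappa_\sigma(k-2)/2$.

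In case (IV) the mirrors are real, so the $k$ points of $\Pb^1$ are real. Complex conjugation is an isometry of $\Lambda\bs\Hf$ that fixes every cusp. It therefore preserves the Ford horocycles and the Farey triangulation, and it lifts to $\PGL_2(\Z)$. Its fixed locus cuts $\Lambda\bs\Hf$ into two ideal $k$-gons. A side of such a polygon is either a Farey edge or equivalent to the geodesic from $\infty$ to $\frac12$. In the second case it bounds a triangle of the polygon equivalent to $(\infty,0,\frac12)$, whose other sides are Farey edges. The rest of the polygon is tiled by Farey triangles.

In the resulting triangulation of the polygon, some triangle has two sides on the boundary. We may take these to include its non-Farey side, if it has one. Their common vertex has width $2$ or $1$. If $A$ were a disc, this would give a pair circle that is a mirror of exponent at least $1$, contrary to Lemma~\ref{lem:bound}.

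For the last assertion, let $Z$ be irreducible of codimension at least $3$. If every flat of codimension $2$ lies on only two mirrors, then $\pi_1(P_Z^\circ)$ is abelian, by Zariski's theorem on nodal line arrangements. This contradicts Lemma~\ref{lem:product}.
\end{proof}

\section{Polydiscs and triangle groups}\label{sec:poly}

This section settles case (P).

\begin{theorem}[{\bf Products of curves}]\label{thm:poly}
In case (P), the uniformization is a triangle uniformization.
\end{theorem}

An irreducible flat of codimension $2$ in $\Hf^d$ is of one of two kinds. Either two coordinates are constant on it, or it lies on exactly three diagonals, with indices $(i,j)$, $(j,k)$ and $(i,k)$. We call the second kind a \emph{triple diagonal}.

\begin{lemma}\label{lem:diag}
Let $Z=Z_\gamma$ be a diagonal with indices $(1,2)$. Then:
\begin{enumerate}
\item[(i)] for each $k\ge3$, $Z$ contains a triple diagonal with indices $1,2,k$;
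\item[(ii)] $\gamma$ is a pair circle, and the fibers of the map that forgets the hole $\gamma$ of $B_\gamma$ are the $x_1$-lines of $Z^\circ$;
\item[(iii)] every diagonal with indices $(2,k)$, $k\geq3$, meets $Z$ in a triple diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
On a general $x_k$-line of $Z$ the class $L_1$ has degree zero. The class $\psi$ has positive degree, as it does on any curve that meets $\Mc_B$. By \eqref{eq:N}, the line meets an irreducible flat properly contained in $Z$. Since the line is general, this flat is a hypersurface of $Z$ that is not a union of $x_k$-lines. This proves (i).

Apply Lemma~\ref{lem:codim2} to a triple diagonal $Z_\sigma\subset Z$. In the torus case we would have $\kappa_\sigma=2$. Since $(g,n)\ne(2,0)$, this contradicts Lemma~\ref{lem:bound}. So the three mirrors are pair circles. Their widths are at least $2$ by Lemma~\ref{lem:bound}, and they add up to $6$. Hence $\kappa_\gamma=1$.

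Now every term of \eqref{eq:diff} vanishes. As $K_Z-L_Z=L_3+\dots+L_d$, the coordinates $x_3,\dots,x_d$ are locally constant on $C_x$. This gives (ii). A diagonal $Z'$ as in (iii) meets every $x_1$-line. The circle $\beta$ that corresponds to the hypersurface $Z\cap Z'$ of $Z$ therefore has $b_\beta=a_\beta>0$. So $Z\cap Z'=Z_\beta$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $G_{ij}$ be the set of $h$ such that $x_i=hx_j$ is a mirror. By Lemma~\ref{lem:diag}, all these sets are nonempty, and $G_{ij}G_{jk}\subset G_{ik}$ for distinct $i,j,k$. Change coordinates so that $1\in G_{1j}$ for all $j$. Since $d\ge3$, all the $G_{ij}$ are then equal to a single group $\Lambda$. It is discrete by local finiteness and it contains $\pi_1(C_1)$, so it is a lattice.

Let $P_i\subset\Hf$ be the set of $c$ such that $x_i=c$ is a mirror. Let $Q$ be the union of $P_1$, $P_2$ and the set of elliptic fixed points of $\Lambda$. In the diagonal $Z=\{x_1=x_2\}$, the $x_1$-line of $Z^\circ$ over $(x_3,\dots,x_d)$ is
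\[
\Hf\ssm(Q\cup\Lambda x_3\cup\dots\cup\Lambda x_d).
\]
Modulo $\Gamma$, these lines are the fibers of a submersion. By Lemma~\ref{lem:diag}(ii) they lift, on a finite \'etale cover, to the fibers of a fiber bundle. So they all have the same number of punctures. That number would drop if $\Lambda x_k$ met $Q$. Hence $\Lambda Q\subset P_k$ for $k\ge3$. By symmetry, all the $P_i$ are equal to one $\Lambda$-invariant set $P$ that contains the elliptic points.

It follows that $\Lambda^d$ acts freely on $\Db^\circ$, with quotient the space of $d$ distinct ordered points on $O=\Lambda\bs(\Hf\ssm P)$. The fundamental group of that space acts on $\Tc$ and contains $\Pi$, so it has finite index in $\Mod(S)$. Its outer automorphism group is therefore finite \cite{Iv2,Kor}. But the pure mapping class group of $O$ embeds in this outer automorphism group, as one sees by projecting to $\pi_1(O)$. So $O$ is a sphere with three punctures, and $\Lambda$ is a triangle group. Finally, $\Tc\cong\Tc_{0,d+3}$ gives $(g,n)=(0,d+3)$ by \cite{Pa}.
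\end{proof}

\section{Three uniformizations from six lines}\label{sec:lines}

We now construct the exceptions. Let $\mathcal Y$ be the moduli space of six labeled lines in $\Pb^2$, no two equal and no four concurrent. Let $\mathcal Y^\circ$ be the locus where no three are concurrent. We use the following theorem of Matsumoto--Sasaki--Yoshida and Matsumoto \cite{MSY,Ma}; see \cite[\S2.3]{HLTY} for a summary.

\emph{The periods of the double planes identify $\mathcal Y$ with an arithmetic quotient of the four-dimensional type IV domain $\Db_4$. The preimage $\Db_4^\circ$ of $\mathcal Y^\circ$ is an arrangement complement, and $\Db_4^\circ\to\mathcal Y^\circ$ is a covering.}

A hyperplane section of $\Db_4$ is a type IV domain of dimension $3$, that is, a Siegel upper half space of degree $2$. Suppose that along a hypersurface of $\mathcal Y^\circ$ some line or conic splits in the double plane. The difference of its two components is a nonzero anti-invariant algebraic class. So the preimage of the hypersurface in $\Db_4^\circ$ is a union of rational hyperplane sections.

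\medskip\noindent
{\bf (a) Six lines tangent to a conic.} The points of tangency identify this hypersurface with $\Mc_{0,6}$. The conic splits, so we get a uniformization of $\Tc_{0,6}$. This is the Torelli map in genus $2$. Its mirrors parametrize products of elliptic curves, and they are pairwise disjoint.

\medskip\noindent
{\bf (b) Three concurrent lines.} Consider the configurations in which the first three lines pass through a point $o$ and there is no other triple point. In the pencil at $o$, mark these three lines and the three lines through the vertices of the remaining triangle. The vertices and $o$ form a projective frame, so this identifies our locus with $\Mc_{0,6}$.

Along this locus both $\mathcal Y$ and the divisor $\mathcal Y\ssm\mathcal Y^\circ$ are smooth. So $\Db_4\to\mathcal Y$ is locally a cyclic cover branched along the locus. Its preimage thus covers it, and consists of the points of the corresponding mirrors that lie on no other mirror. We get a second uniformization of $\Tc_{0,6}$. Some of its mirrors meet, since $\mathcal Y$ contains configurations with three triple points. It is therefore not equivalent to (a).

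\medskip\noindent
{\bf (c) Three pairs of parallel lines.} Consider the hypersurface $N\subset\mathcal Y^\circ$ where $\ell_1\cap\ell_2$, $\ell_3\cap\ell_4$ and $\ell_5\cap\ell_6$ are collinear. The line through these points splits, so $N$ is covered by a hyperplane section of $\Db_4^\circ$. Put this line at infinity. The configuration is then uniquely of the form $u_i=\pm1$, $i=1,2,3$, in an affine plane
\[
e_0+e_1u_1+e_2u_2+e_3u_3=0,\qquad [e_0:e_1:e_2:e_3]\in\Pb^3 .
\]
So $N$ is the complement in $\Pb^3$ of the planes $e_1=0$, $e_2=0$, $e_3=0$ and the eight planes $e_0\pm e_1\pm e_2\pm e_3=0$. The six lines touch a conic precisely when they have a common center of symmetry, that is, when $e_0=0$. By (a), the preimage of this plane is a union of hyperplane sections. So $N\ssm\{e_0=0\}$ is covered by an arrangement complement in Siegel space.

The twelve planes are those of the root system $D_4$. By \cite{Br}, their complement in $\C^4$ is finite \'etale over the discriminant complement in the semiuniversal deformation of $xy(x-y)$. The latter parametrizes smooth plane cubics that meet the line at infinity in three given points. Dividing by $\C^\times$, we see that $N\ssm\{e_0=0\}$ is finite \'etale over the stack $\Mc_{1,3}$. This uniformizes $\Tc_{1,3}$.

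\section{Domains of type IV}\label{sec:IV}

It remains to show that case (IV) contains nothing else. We begin with $d=3$, so that $(g,n)$ is $(0,6)$ or $(1,3)$.

We will determine which circles are mirrors, and their exponents. This determines the uniformization. Indeed, the deck group of $\Tc\to\Db^\circ$ is generated by the meridians of the mirrors. For each mirror $\gamma$ found below, the inertia group in $\Mod(S)$ of the general stable curve in $\delta_\gamma$ is generated by the Dehn twist $T_\gamma$, or by the half twist if $\gamma$ is a pair circle. So the meridian is $T_\gamma^{1/\kappa_\gamma}$. Two uniformizations with the same deck group differ by an isomorphism of arrangement complements. Since $\Db$ is bounded and convex, this extends to an automorphism of $\Db$.

On a mirror $Z_\gamma$ we have $K_Z\equiv2L$, so Proposition~\ref{prop:degree} gives
\begin{equation}\label{eq:three}
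K_B-2\kappa_\gamma\psi\equiv\textstyle\sum\epsilon_\beta\delta_\beta,\qquad\epsilon_\beta=a_\beta-2b_\beta .
\end{equation}
Here $\epsilon_\beta=\kappa_\beta$ if $\beta$ is a mirror, $\epsilon_\beta=-\kappa_\beta$ if $Z_\beta$ is a curve in $Z_\gamma$, and $\epsilon_\beta=0$ if $\beta$ is cuspidal or $Z_\beta$ is a point.

\subsection{The sphere with six punctures}

\begin{proposition}\label{prop:06}
For $(g,n)=(0,6)$ all irreducible flats are mirrors, and all mirrors have exponent $\frac12$. The mirrors are either
\begin{enumerate}
\item[(a)] the circles with three punctures on each side, or
\item[(b)] for some coloring of the punctures with three black and three white, the pair circles that enclose both colors together with the circles that separate the colors.
\end{enumerate}
\end{proposition}

We need a fact about modular curves.

\begin{lemma}\label{lem:oct}
Let $\Lambda\subset\PSL_2(\Z)$ be torsion-free with $\Lambda\bs\Hf\cong\C^\times\ssm R$, where $R$ is a finite subset of the unit circle consisting of cusps of width $4$. Then the cusps of $\Hf$ over $\{0,\infty\}$ form a single $\Gamma(2)$-orbit.
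\end{lemma}

\begin{proof}
The loops around $R$ lie in $\Gamma(4)$. So the cover defined by $\Lambda\cap\Gamma(4)$ is of the form $z=w^m$. The map from the $w$-sphere to the modular curve $X(4)$ is unramified outside $\{0,\infty\}$. In a suitable coordinate it is therefore a power of $w$. The cusps of $X(4)$ are the vertices of a regular octahedron. We see that $\{0,\infty\}$ is the full preimage of two of them, and that the other four are concyclic. So the first two are opposite, which means that they form a $\Gamma(2)$-orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:06}]
By Lemma~\ref{lem:codim2} all irreducible flats are mirrors, so all $b_\beta$ vanish.

\emph{Step 1: local rules.} Let $\gamma$ be a pair circle that is a mirror, and let $*$ be the corresponding hole of the five-holed sphere $B_\gamma$. Let $\sigma$ enclose $*$ and one puncture. Then $L\cdot F_\sigma=0$ by \eqref{eq:N}, so $\sigma$ is cuspidal. Evaluating \eqref{eq:three} on $C_*$ now gives $2-4\kappa_\gamma=0$, so $\kappa_\gamma=\frac12$.

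The curve $F_\sigma$ is a boundary curve of $\overline Z_\gamma$ that is contracted in $X^{bb}$. It is thus a toric curve over a zero-dimensional cusp, and the other mirrors meet it on the unit circle. They are pair circles of exponent $\frac12$, so they give cusps of width $4$. By Lemma~\ref{lem:oct}, the circles on the far side of $\sigma$ that are not mirrors are those that enclose one particular pair of punctures. Identify pair circles with arcs between punctures. We have shown:
\begin{itemize}
\item[(T)] \emph{If a disc with three punctures is disjoint from a mirror arc, then every triangle on these punctures in the disc has exactly one side that is not a mirror.}
\end{itemize}
Next let $\beta$ be a pair circle of $S$ in $B_\gamma$. The left side of \eqref{eq:three} has degree $0$ on $F_\beta$. So $\kappa_\beta$ is the mean of $\kappa_{\beta'}$ over the pair circles $\beta'$ disjoint from $\gamma$ and $\beta$. As all these values are $0$ or $\frac12$, they are equal:
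\begin{itemize}
\item[(M)] \emph{If two of three disjoint arcs are mirrors, then so is the third.}
\end{itemize}

\emph{Step 2: the coloring.} Suppose that some arc is a mirror. By (T) there is an embedded hexagon $123456$ on the punctures whose sides $12$, $34$, $45$ are mirrors. By (M), $56$ is a mirror, and either both or neither of $23$ and $61$ are mirrors. Color the punctures $135|246$ in the first case and $146|235$ in the second. Say that an arc is \emph{correct} if it is a mirror exactly when its ends have different colors. All sides of the hexagon are correct.

Consider a chord that cuts off one vertex of a hexagon with correct sides. It forms a triangle with two of the sides. If the other three vertices are not all of one color, then a side joining two of them is a mirror, and (T) shows that the chord is correct. If they are all of one color, then the two sides joining them are not mirrors. By (T) the chord cannot be a mirror, so it is again correct.

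A half twist about a side replaces the two adjacent sides by such chords. These half twists generate $\Mod(S)$. By induction all arcs are correct.

\emph{Step 3: the other circles.} Let $\sigma$ have three punctures on each side. If it is disjoint from a mirror arc, then it is cuspidal by Step~1. Otherwise restrict the identity
\begin{equation}\label{eq:global}
3L\equiv K_M+\partial M-\textstyle\sum\kappa_\beta\delta_\beta
\end{equation}
to $\delta_\sigma$, which covers $\Mbar_{0,4}\times\Mbar_{0,4}$. We get $3L\equiv(1+\kappa_\sigma)\psi$. So $\delta_\sigma$ has two-dimensional image in $X^{bb}$, whose boundary has dimension at most one. Hence $\sigma$ is a mirror. Now \eqref{eq:N} gives $3\kappa_\sigma=1+\kappa_\sigma$, that is, $\kappa_\sigma=\frac12$. We obtain (a) if no arc is a mirror, and (b) otherwise.
\end{proof}

\subsection{The torus with three punctures}

\begin{proposition}\label{prop:13}
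Up to equivalence, $\Tc_{1,3}$ has at most one uniformization of type IV. It has an irreducible flat $Z_\sigma$ of codimension $2$ with $\kappa_\sigma=1$.
\end{proposition}

There are three kinds of circles on $S$: nonseparating circles, pair circles, and circles that bound a one-holed torus. We reserve the letter $\sigma$ for the last kind, and call $\sigma$ \emph{small} if it is interior and $Z_\sigma$ has codimension $2$. By Lemma~\ref{lem:codim2}, these account for all irreducible flats of codimension $2$. The proof uses three lemmas.

\begin{lemma}\label{lem:nosigma}
No $\sigma$ is a mirror.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is a mirror. It lies on no irreducible flat of codimension $2$, by Lemma~\ref{lem:codim2}(i). So any other mirror that meets $Z_\sigma$ comes from a circle $\gamma$ disjoint from $\sigma$. On $E_\gamma$ we have $\psi\cdot F_\sigma=0$ and $b_\sigma=0$, so \eqref{eq:N} gives $L\cdot F_\sigma\le0$. This is absurd, as $F_\sigma$ maps onto the curve $Z_\gamma\cap Z_\sigma$. Thus no other mirror meets $Z_\sigma$, and \eqref{eq:three} reads $K_B\equiv2\kappa_\sigma\psi$ on $\Mbar_{0,4}\times\Mbar_{1,1}$. The first factor gives $\kappa_\sigma=\frac12$ and the second gives $\kappa_\sigma=1$.
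\end{proof}

\begin{lemma}\label{lem:small}
Some $\sigma$ is small.
\end{lemma}

\begin{proof}
Suppose not. Then all irreducible flats are mirrors and every $\sigma$ is cuspidal. We evaluate \eqref{eq:three}.

If a pair circle $c$ is a mirror, a forgetful fiber gives $\kappa_c=\frac12$. For $\sigma$ disjoint from $c$, the curve $F_\sigma$ shows that the mean exponent of the circles in the torus bounded by $\sigma$ is $\frac16$. If a nonseparating circle $\alpha$ is a mirror and $\sigma$ is disjoint from it, then $F_\sigma$ shows that a proportion $\frac23$ of the pair circles disjoint from $\sigma$ are mirrors. For such a mirror $c$, compute the degree of $L$ on $Z_\alpha\cap Z_c$ from \eqref{eq:N} in two ways. This gives $2\kappa_\alpha=\kappa_c$, so $\kappa_\alpha=\frac14$.

Every $\sigma$ is disjoint from some mirror, for otherwise \eqref{eq:global} would make $L$ big on $\delta_\sigma$. It follows that on both sides of every $\sigma$ a proportion $\frac23$ of the circles are mirrors.

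Now choose a pair circle $c$ that is not a mirror, and let $\Sigma$ be the two-holed torus that it bounds. Averaging over the one-holed tori in $\Sigma$ shows that a proportion $\frac23$ of the nonseparating circles of $\Sigma$ are mirrors. For each such mirror $\alpha$, the left side of \eqref{eq:three} has degree $1-4\kappa_\alpha=0$ on $F_c$. So no other mirror in $\Sigma$ is disjoint from $\alpha$. Averaging over pairs of disjoint nonseparating circles in $\Sigma$ now bounds the proportion by $\frac12$, a contradiction.
\end{proof}

Let $\sim$ be the equivalence relation on nonseparating circles generated by $\alpha\sim T_\beta^2\alpha$ whenever $\alpha$ and $\beta$ meet once. It is invariant under $\Mod(S)$.

\begin{lemma}\label{lem:twelve}
For every nonseparating circle $\beta$, each equivalence class contains a circle that meets $\beta$ at most once.
\end{lemma}

\begin{proof}
Choose disjoint circles $\alpha_1,\alpha_2,\alpha_3$ that meet $\beta$ once and cut $S$ into three once-punctured annuli. Put $T=T_\beta$ and $T_i=T_{\alpha_i}$. These four twists generate the pure mapping class group, which is transitive on nonseparating circles. For $I\subset\{1,2,3\}$ put $\beta_I=(\prod_{i\in I}T_i)\beta$. Consider the classes
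\[
[\alpha_i],\qquad[\beta_I],\qquad T[\beta_{123}].
\]
Each has a member that meets $\beta$ at most once. Indeed, $\beta_{ij}\sim T_iT_j^{-1}\beta$, which is $\beta$ pushed across a puncture and so is disjoint from $\beta$. Also $\beta_{123}\sim T_3T_1T_2^{-1}\beta$, which meets $\beta$ once. The other cases are clear.

It remains to see that the generators preserve this set of classes. The twist $T$ fixes $[\beta]$ and $[\beta_{ij}]$, exchanges $[\beta_i]$ with $[\alpha_i]$, and exchanges $[\beta_{123}]$ with $T[\beta_{123}]$. The twist $T_i$ fixes each $[\alpha_j]$ and permutes the $[\beta_I]$. Finally, for $\{i,j,k\}=\{1,2,3\}$ the braid relation gives
\[
T_iT[\beta_{123}]=T_iTT_i[\beta_{jk}]=TT_iT[\beta_{jk}]=T[\beta_{123}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:13}]
Let $\alpha$ be a nonseparating mirror. The holes of $B_\alpha$ are $\alpha_+$, $\alpha_-$ and the three punctures. For a puncture $p$, the circles met by $C_p$ are nonseparating or pair circles in $S$, so they have $\epsilon\ge0$. Hence \eqref{eq:three} gives $2-4\kappa_\alpha\ge0$. Call $\alpha$ \emph{special} if $\kappa_\alpha=\frac12$. In that case all these $\epsilon$ vanish, so no other mirror is disjoint from $\alpha$.

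By Lemma~\ref{lem:codim2}(iii), the torus bounded by any small $\sigma$ contains a special circle. So by Lemma~\ref{lem:small} we can fix a special circle $\alpha$. Evaluating \eqref{eq:three} on $C_{\alpha_+}$ shows that the mean of $\epsilon_\sigma$, over the $\sigma$ disjoint from $\alpha$, is $2-3=-1$. By Lemma~\ref{lem:bound}, every small $\sigma$ has $\kappa_\sigma\le1$. So all $\sigma$ disjoint from $\alpha$ are small with $\kappa_\sigma=1$. This proves the second assertion.

For such $\sigma$, the group $\Lambda$ of Lemma~\ref{lem:codim2} has genus zero and four cusps, and its smallest cusp width is $2$. By Beauville's list \cite{Be} it is conjugate to $\Gamma(2)\cap\Gamma_0(4)$. Its widths are $2,2,4,4$, and the cusps of width $2$ form a $\Gamma(2)$-orbit. Hence every circle $\beta$ that meets $\alpha$ once is a mirror of exponent $\frac14$, and $T_\beta^{\pm2}\alpha$ is special. By induction all members of $[\alpha]$ are special.

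Lemma~\ref{lem:twelve} now determines the nonseparating mirrors. The members of $[\alpha]$ have exponent $\frac12$. A circle that is not homologous to $\alpha$ modulo $2$ on the closed torus meets a member of $[\alpha]$ once, so it is a mirror of exponent $\frac14$. Every other nonseparating circle is disjoint from a member of $[\alpha]$, so it is not a mirror.

Let $c$ be a pair circle. If it is disjoint from a member of $[\alpha]$, it is not a mirror. Otherwise no $\sigma$ disjoint from $c$ is small. Choose a nonseparating $\beta$ disjoint from $c$ and not homologous to $\alpha$ modulo $2$, and evaluate \eqref{eq:three} for the mirror $\beta$ on $F_c$. Two thirds of the circles met by $F_c$ are homologous to $\beta$ and have $\epsilon=\frac14$. The others have $\epsilon=0$. We get $0=\frac12-\epsilon_c$, so $c$ is a mirror of exponent $\frac12$.

Thus $\alpha$ determines all mirrors and their exponents. Since $\Mod(S)$ is transitive on nonseparating circles, uniqueness follows.
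\end{proof}

\subsection{Higher dimensions and proofs of the main theorems}

\begin{proposition}\label{prop:high}
Case (IV) does not occur for $d\ge4$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a mirror. By the remark after Lemma~\ref{lem:product}, $B_\gamma$ is connected. So $Z_\gamma$, with its induced arrangement, uniformizes a Teichm\"uller space of dimension $d-1$. By induction it suffices to treat $d=4$. Then $B_\gamma$ has type $(1,3)$ or $(0,6)$. Local equations of boundary divisors restrict to local equations, so the exponents of $Z_\gamma$ are those of $X$.

Suppose that $B_\gamma$ has type $(1,3)$, and take $\sigma\subset B_\gamma$ as in Proposition~\ref{prop:13}. The stratum $\delta_\gamma\cap\delta_\sigma$ maps onto a curve that meets $X$, by a map that is constant in the modulus of the torus bounded by $\sigma$. So $\sigma$ is interior in $S$, and $B_\sigma$ is the complement of that torus. Then $\dim Z_\sigma=2$ and $\kappa_\sigma=1$, contrary to Lemma~\ref{lem:bound}.

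So $B_\gamma$ has type $(0,6)$ for every mirror $\gamma$. Apply Proposition~\ref{prop:06} and \eqref{eq:global} to $Z_\gamma$. They show that $L\cdot C_x$ is the same for all six holes $x$: it is $1$ in case (a) and $\frac12$ in case (b). Moreover, every interior circle $\beta$ of $B_\gamma$ gives a hypersurface of $Z_\gamma$. So $b_\beta\ne0$ is possible only if $Z_\beta$ has codimension $2$, and then $\beta$ bounds a one-holed torus in $S$ by Lemma~\ref{lem:codim2}(iii).

If $\gamma$ is a pair circle, then $S$ has genus zero and all $b_\beta$ vanish. By \eqref{eq:N}, $L\cdot C_x$ is $3\kappa_\gamma$ for the hole $\gamma$ and $\kappa_\gamma$ for the other holes. This is impossible.

So every mirror $\gamma$ is nonseparating and $(g,n)=(1,4)$. For a puncture $p$, \eqref{eq:N} gives
\[
L\cdot C_p=2\kappa_\gamma,\qquad L\cdot C_{\gamma_+}=4\kappa_\gamma-\bar b,
\]
where $\bar b$ is the mean of $b_\sigma$ over the circles $\sigma$ that enclose $\gamma_+$ and $\gamma_-$. Hence some $b_\sigma\ne0$. This $\sigma$ is a pair circle of $B_\gamma$ and a mirror for $Z_\gamma$, so we are in case (b) and $\kappa_\gamma=\frac14$. This holds for every mirror $\gamma$. Thus all the cusp widths of the flat $Z_\sigma$ equal $4$, contrary to Lemma~\ref{lem:codim2}(iii).
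\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:three}]
By Lemma~\ref{lem:reduce} we are in case (P) or (IV). Theorem~\ref{thm:poly} settles (P). By Propositions~\ref{prop:06}, \ref{prop:13} and \ref{prop:high}, case (IV) contains at most three uniformizations, and \S\ref{sec:lines} constructs three inequivalent ones.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A common finite \'etale cover identifies the universal cover of the arrangement complement with $\Tc_{g,n}$, and so gives a uniformization. Conversely, a uniformization gives such a cover, since two finite index subgroups of $\Aut(\Tc_{g,n})$ meet in a finite index subgroup. The lattices of triangle uniformizations are reducible, so the assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[{\bf Dimension two}]\label{rem:two}
The hypothesis $d\ge3$ cannot be dropped. In case (b), a mirror given by a pair circle uniformizes $\Tc_{0,5}$ by $\Hf^2$, and all its mirrors have exponent $\frac12$. This is not a triangle uniformization, as the diagonals of those have exponent $1$. We do not know whether an irreducible lattice, such as a Hilbert modular group, can uniformize $\Tc_{0,5}$.
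\end{remark}

\end{document}
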